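\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sect}[2]{\vspace{0.6cm}\centerline{\Large Section #1.}\nopagebreak
\centerline{\Large #2}\nopagebreak\vspace{0.4cm}}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\centerline{\Large Transversal Canonical Bases}
\centerline{\Large for flows with periodic orbits and saddle connections}

\vspace{0.5cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\it Abstract. By a theorem of Novikov and Levitt, a vector field on a closed
oriented surface has a Transversal Canonical Basis of cycles (TCB) if its zeros
are nondegenerate saddles and it has no periodic orbits and no saddle
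connections. We allow sinks, sources, centers, periodic orbits and connections.
Suppose that no three saddles are tied together by connections which miss all
closed transversals. Then a TCB exists if and only if the closed transversals
span the homology. With three such saddles this is false, and we find the sharp
bound for the number of missing cycles. For Hamiltonian systems, given by closed
1-forms with arbitrary zeros, we solve the existence problem completely. Whenever
their closed transversals span the homology, we compute the exact number of
missing cycles.}

\vspace{0.5cm}

{\bf Introduction}. A straight line flow on the torus has two closed transversal
curves with a single common point. A flow on the torus with a Reeb annulus has no
such pair, because no closed transversal crosses the boundary of the annulus.
Novikov \cite{N} introduced the analog of this pair in higher genus and used it to
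decompose flows into tori. He proved that it exists for the foliation
$\re\omega=0$ of a generic holomorphic form in genus 2 and 3. The most general
theorem of \cite{N} is due to Levitt and rests on \cite{L}. It gives a TCB in every
genus for the $C^1$ vector fields whose zeros are nondegenerate saddles and which
have no periodic orbits and no saddle connections. These hypotheses exclude all
Morse--Smale fields and all Hamiltonian systems with a center.

{\bf Question: Which flows have a TCB? If there is none, how many cycles are
missing?}

Let $v$ be a $C^1$ vector field on a closed connected oriented surface $V$ of
genus $g\ge1$.

{\bf Definitions}

a. A {\bf transversal} is a curve $\gamma$ such that $(\dot\gamma,v)$ is a
positive frame at every point. A {\bf $k$-system} consists of simple closed
transversals $a_1,\dots,a_g,b_1,\dots,b_k$ such that the $a_j$ are independent in
homology, $b_j$ crosses $a_j$ transversally in one point, and there are no other
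intersections. As in \cite{N}, the field belongs to the {\bf class $T^k$} if it
has a $k$-system. A $g$-system is a {\bf TCB}. We write $k(v)$ for the largest $k$
with $v\in T^k$.

b. The field is {\bf spanning} if its closed transversals span $H_1(V,\R)$. This
is necessary for the existence of a TCB.

c. A nonconstant trajectory is {\bf blocked} if it meets no closed transversal.
If the zeros are nondegenerate, the saddles and the blocked saddle connections
form a finite graph. Its connected components are the {\bf clusters}. If the
cluster $K$ has $n(K)$ saddles, we put
$$d(v)=\sum_K\left\lfloor\frac{n(K)-1}{2}\right\rfloor .$$

d. The field is {\bf Hamiltonian} if $\xi=\Omega(\,\cdot\,,v)$ is a smooth closed
1-form for some area form $\Omega$. Nothing is assumed about the zeros of $\xi$.

\medskip

Our main result, Theorem 3, concerns all fields with nondegenerate zeros. Such a
field is spanning exactly when its blocked periodic orbits and the simple cycles
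in its clusters separate $V$. {\bf Every spanning field with nondegenerate zeros
has $k(v)\ge g-d(v)$, and this is sharp for all $g>d\ge0$.} So if no cluster has
three or more saddles, the homological obstruction to a TCB is the only one. For
example, a field without saddle connections has a TCB if and only if each
nonseparating periodic orbit meets a closed transversal.

For Hamiltonian systems the answer is complete. Theorem 1 computes $k$ for every
holomorphic 1-form. Theorem 2 reduces every spanning Hamiltonian system to
finitely many holomorphic forms. For a non-Hamiltonian field with $d(v)>0$ we
obtain the inequality, but no formula for $k(v)$.

\begin{rem}
We use the connectivity components of a foliation from \cite{N65}, the splitting
of Thurston's train tracks \cite{PH}, the zippered rectangles and the ergodicity
theorem of Masur and Veech \cite{M,V}, and the classification of Kontsevich and
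Zorich \cite{KZ}. The link between closed transversals and harmonic forms goes
back to Calabi \cite{C}.

Several parts of Theorem 1 have close relatives. Naveh \cite{Na} proved that a
stratum contains a flow with $g$ minimal components exactly when all its orders
are at most $g-1$. Lindsey \cite{Li} determined the possible numbers of minimal
and periodic components in the hyperelliptic case; the count in Lemma 1 is the
analog of hers. The exceptional behavior of a single zero has a meromorphic
counterpart in the work of Lee \cite{Lee}. That $k$ is constant on a component of
a stratum can also be deduced from the density of weak unstable leaves
\cite{EMM,SSWY}. These works concern flat surfaces only.
\end{rem}

\sect{1}{Examples. Hyperelliptic Curves and Slit Tori.}

To a nonzero holomorphic form $\omega=dx+i\,dy$ we assign the vertical field,
with $\xi=dx$. Its transversals are the curves with $dx>0$. The stratum
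$\HH(m_1,\dots,m_n)$ consists of the forms with zeros of orders
$m_1\ge\dots\ge m_n$, where $\sum m_i=2g-2$.

Let $\ind\gamma$ be the number of turns of the tangent of a closed curve $\gamma$
relative to $v$. It vanishes for transversals. If all $m_i$ are even, the
{\bf parity}
\begin{equation}\label{parity}
\varphi=\sum_{j=1}^g(\ind a_j+1)(\ind b_j+1)\pmod 2
\end{equation}
is the same for all canonical bases of simple curves avoiding the zeros.

We recall the classification of \cite{KZ}. For $g\ge2$, each of $\HH(2g-2)$ and
$\HH(g-1,g-1)$ has one hyperelliptic component. Any other component of a stratum
is determined by the orders and, if they are all even, by the parity. For $g=2$
both strata are connected and hyperelliptic. For $g=3$ the hyperelliptic
components are exactly the even ones.

For a component $\CC$ of genus 1 put $\kappa(\CC)=1$. For $g\ge2$ define
$\kappa(\CC)$ by the first line which applies:
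$$\kappa(\CC)=\begin{cases}
1&\text{if }\CC=\HH^{hyp}(2g-2),\\
2&\text{if }\CC=\HH^{hyp}(g-1,g-1),\\
g-2&\text{if }\CC=\HH^{even}(2g-2),\\
g-1&\text{if }m_1\ge g,\text{ or all $m_i$ are even and }\varphi\not\equiv g,\\
g&\text{otherwise.}
\end{cases}$$
In each line we have
\begin{equation}\label{defect}
g-\kappa(\CC)\le\sum_i\lfloor m_i/2\rfloor .
\end{equation}

\begin{lem}
Let $g\ge2$. We have $k\le1$ on $\HH^{hyp}(2g-2)$ and $k\le2$ on
$\HH^{hyp}(g-1,g-1)$. Both bounds are attained.
\end{lem}

Proof. Let $\iota$ be the hyperelliptic involution, $\Sigma$ the set of zeros and
$\gamma$ a simple closed transversal. Cut along $\gamma$ and insert the annulus
swept out by translating $\gamma$ vertically through a distance $t$. This gives a
path in the stratum. For large $t$ the annulus contains a closed geodesic isotopic
to $\gamma$. In a hyperelliptic component, $\iota$ maps each maximal cylinder to
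itself \cite[Lemma 2.1]{Li}. Since $\iota$ varies continuously with $t$, it
preserves the unoriented isotopy class of $\gamma$ in $V\setminus\Sigma$.

Replace the curves of a $k$-system by the geodesics of the complete hyperbolic
metric on $V\setminus\Sigma$. The intersection pattern does not change. Each
geodesic is invariant under $\iota$, and is reversed because $\iota=-1$ on
homology. So it contains exactly two fixed points. The $a_j$ contain $2g$ fixed
points, and each $b_j$ adds at least one. There are $2g+1$ fixed points in
$V\setminus\Sigma$ in the first case and $2g+2$ in the second. This proves the
bounds.

Take a staircase of $r$ unit squares, and glue the opposite ends of each row and
of each column. This surface lies in $\HH^{hyp}(2g-2)$ for $r=2g-1$ and in
$\HH^{hyp}(g-1,g-1)$ for $r=2g$. The cores of the rows and columns form a chain
$c_1,\dots,c_{r+1}$, where $c_i$ meets $c_{i+1}$ in the $i$-th square. After a
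rotation by $\pi/4$ they are all transversal, like the chain in
\cite[Lemma 1]{N}. Take $a_j=c_{2j}$. As $b$-curves take $c_1$ and, if $r=2g$,
also $c_{2g+1}$. \eop

\begin{lem}
Every component $\CC$ contains a form of class $T^{\kappa(\CC)}$.
\end{lem}

Proof. By Lemma 1 we may assume that $g\ge3$ and that $\CC$ is not hyperelliptic.

We use the slit construction. Let $s$ be a simple transversal arc. Its ends may be
zeros and may coincide. Draw a translate of $s$ in a large flat torus, away from
two nonvertical closed geodesics $a,b$ which meet once. Slit both surfaces and glue
them crosswise. The genus grows by one, and each end of $s$ adds one to the order
of its point. A $k$-system disjoint from $s$, together with $a,b$, becomes a
$(k+1)$-system. A curve which crossed $s$ can be continued around an end of the
slit in the new torus, missing $a$ and $b$. This changes its index by $\pm1$.

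Start with a flat torus, a horizontal closed geodesic $a_g$, and a nonvertical
closed geodesic $b_g$ meeting it once. In a small disc away from both, mark points
$p_1,\dots,p_n$ from left to right on a horizontal line. We shall draw $g-1$
transversal arcs with disjoint interiors, missing $a_g$, with $m_i$ ends at $p_i$.
Inserting a torus along each arc gives a form of class $T^{g-1}$ in
$\HH(m_1,\dots,m_n)$. Suppose that the arcs cross $b_g$ in $c$ points. If $c=0$,
the form is of class $T^g$. If all $m_i$ are even, then (\ref{parity}) gives
$\varphi\equiv g+c$.

Let $m_1\le g-1$. Among the points which still lack some ends, take one which
lacks the most, and join it to a neighbor among these points by an arc above the
line. Repeat this. At every step no point lacks more than half of all the missing
ends, so the process does not get stuck. The arcs can be drawn in the disc without
crossings, because only finished points lie under them. Here $c=0$.

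Let $m_1\ge g$. Join $p_1$ to each other $p_i$ by $m_i$ arcs above the line. Add
$m_1-g+1$ nested loops at $p_1$ which run once around the torus below the line.

If $n\ge2$, in either case we may replace one upper arc $p_ip_j$, $i<j$, by an arc
from $p_j$ around the torus to $p_i$. It runs below the line and above the loops.
This changes $c$ by one, so both parities occur in the class $T^{g-1}$. If $n=1$,
then $c=g-1$ and the parity is odd. For $g\ge4$ all these forms have $k\ge3$, so by
Lemma 1 they lie outside the hyperelliptic components. For $g=3$ the component is
determined by the orders and the parity. This covers every $\CC$ except
$\HH^{even}(2g-2)$, $g\ge4$.

For that component take the staircase with $r=5$, which is even. The curve
$a_3=c_6$ is parallel to a side $s$ of the last square. This side is a loop at the
zero, disjoint from the 1-system. Complete the 1-system to a canonical basis in
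which only $b_3$ crosses $s$, and crosses it once. Insert $g-3$ tori along parallel
copies of $s$ with the same ends. Each torus adds a term $1$ to (\ref{parity}) and
changes the term of $a_3,b_3$ by $1$. So we obtain an even form in $\HH(2g-2)$ of
class $T^{g-2}$. Since $g-2\ge2$, it lies outside the hyperelliptic component. \eop

\sect{2}{General Statements. Nets and Roses.}

In this section $v$ is arbitrary. Write $x\to y$ if some transversal leads from $x$
to $y$. This relation is open and transitive. It persists when $x$ or $y$ moves
along its trajectory, since the end of a transversal can be dragged by the flow.
Hence a blocked trajectory meets a simple transversal arc in at most one point.

Let $B$ be the union of the zeros and the blocked trajectories. Its complement is
the open set $\{x:x\to x\}$. The classes of the relation $x\to y\to x$ are open,
connected and invariant, so they are the connected components of $V\setminus B$. We
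call them the {\bf components of $v$}, following \cite{N65}.

{\bf Definitions}.

1. A {\bf net} is a finite strongly connected directed graph $\Gamma\subset V$
whose edges are transversals. Its {\bf genus} $h$ is the genus of a regular
neighborhood $N$. Its {\bf faces} are the boundary curves of $N$. We denote by
$\widehat N$ the closed surface obtained by capping them with discs.

2. A {\bf cusp} of a face is a corner between two incoming or two outgoing edges.
The cusps divide the face into {\bf sides}. The trajectories leave the net through
the {\bf emitting} sides and reach it through the {\bf absorbing} ones, and the two
kinds alternate. A face with $2m+2$ cusps has {\bf order} $m\ge-1$. A vertex of
valence $r$ carries $r-2$ cusps, so Euler's formula gives
\begin{equation}\label{euler}
\sum m=2h-2 .
\end{equation}
We put $D(\Gamma)=\sum\lfloor m/2\rfloor$, summed over the faces of positive order.

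3. {\bf Weights} are positive numbers $w_e$ on the edges which form a cycle
$w\in H_1(\Gamma,\R)$. They define a {\bf band neighborhood} $N$. Each edge becomes
a rectangle of height $w_e$, and each vertex becomes a short rectangle whose height
is the total incoming weight. We embed $N$ in $V$ so that the vertical segments lie
on trajectories. The weights are {\bf generic} if $w$ has nonzero intersection with
every nonzero class in $H_1(N,\partial N;\mathbb Z)$. Strong connectivity implies
that the weights fill a nonempty open cone, so generic weights exist.

4. A {\bf rose} is a net with one vertex and at least two loops whose permutation
is irreducible. This permutation compares the vertical orders of the outgoing and
the incoming ends. Irreducible means that it preserves no proper initial segment.

\medskip

Finitely many nets and closed transversals in general position in one component of
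$v$ are contained in a single net: join them by transversal arcs in both directions.

Suppose that $v$ is spanning. Collect a finite spanning family of transversals into
nets $\Gamma_i$ lying in different components. The images of the groups $H_1(N_i)$
are orthogonal and span $H_1(V)$, and the intersection form has rank $2h_i$ on the
$i$-th image. So {\bf a spanning field has nets of total genus $g$ in distinct
components.} For any disjoint nets of total genus $g$ we have
\begin{equation}\label{sum}
H_1(V,\R)=\bigoplus_i H_1(\widehat N_i,\R).
\end{equation}
Therefore $k_i$-systems of the surfaces $\widehat N_i$, lying in the $N_i$, together
form a $(\sum k_i)$-system of $V$.

We need three known facts \cite{M,V,Y}. In them the zeros count as marked points,
and marked points of order zero are allowed.

(Z1) The permutation of a rose $R$ determines a nonempty open set in one component
of a stratum, the set of its zippered rectangles. Each of these surfaces consists of
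rectangles attached to a vertical segment $I$ as prescribed by $R$, and glued along
their horizontal sides. These sides lie on horizontal separatrices. The marked points
correspond to the faces of $R$ and have the same orders. Forgetting the marked points
of order zero, we get a component which we call the {\bf type} of $R$.

(Z2) Every surface with marked points and without horizontal saddle connections
arises in this way. The segment $I$ starts at a marked point and can be taken
arbitrarily short.

(Z3) The flow $g_t(x,y)=(e^{-t}x,e^ty)$ on the unit area surfaces of a component is
ergodic for a finite invariant measure of full support.

\begin{lem}
Let $R$ be a rose for $v$, of type $\CC$, with neighborhood $N$. If some form in $\CC$
is of class $T^k$, then $N$ contains a $k$-system of $\widehat N$ transversal to $v$.
\end{lem}

Proof. We work in the component with marked points given by (Z1). Transversality is
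an open condition. So there are $\delta>0$ and a nonempty open set $O$ of surfaces,
each with a $k$-system at distance at least $\delta$ from the marked points. By (Z3),
some surface $X$ from (Z1) satisfies $g_tX\in O$ for arbitrarily large $t$.

The horizontal sides of the rectangles of $X$ lie in horizontal segments of some
length $L$ starting at marked points. If $e^{-t}L<\delta$, the $k$-system of $g_tX$
misses these sides. Their complement is identified, rectangle by rectangle, with the
interior of a band neighborhood of $R$. This identification takes vertical segments
to trajectories of $v$, so it takes the $k$-system to a $k$-system for $v$. \eop

\begin{lem}
Every neighborhood of a net $\Gamma$ of genus $h$ contains disjoint roses $R_j$ of
total genus $h$ with $\sum D(R_j)\le D(\Gamma)$.
\end{lem}

Proof. Take a thin band neighborhood $N$ with generic weights, foliated by
horizontal leaves. One leaf enters $N$ from each cusp. Suppose that such a leaf
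$\alpha$ ends at another cusp. The form $dy$ is dual to $w$, so the intersection of
$w$ with $\alpha$ is $\pm\int_\alpha dy=0$. By genericity $\alpha$ is zero in
$H_1(N,\partial N)$, so it separates $N$.

Cut along all these arcs, one at a time. Each cut preserves the total genus. It
removes two cusps and divides a face of order $m$ into faces of orders $m',m''\ge-1$
with $m'+m''=m-2$. Hence it does not increase the sum of $\lfloor m/2\rfloor$ over
the faces of positive order.

A resulting piece without cusps is an annulus, and we discard it. In any other piece
no interior leaf joins two cusps. The leaves joining singular points cut a measured
foliation into annuli of closed leaves and minimal domains (see \cite{Ke,MT}). So
every infinite half-leaf is dense in the piece.

Choose a vertical segment $I$ across the piece, and slit along the leaf from each
cusp until it first reaches $I$. This changes neither the genus nor the orders of
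the faces. The piece is now a union of rectangles attached to $I$. The first return
map to $I$ is minimal, so its permutation is irreducible. Bring the ends of the cores
of these rectangles together at one point of $I$. This gives a rose with the genus
and the orders of the piece. \eop

Lemmas 2, 3 and 4, together with (\ref{defect}) and (\ref{sum}), give the following.

{\bf Conclusion.} If $\Gamma_i$ are disjoint nets of total genus $g$, then
\begin{equation}\label{bound}
k(v)\ge\max\Big(1,\ g-\sum_i D(\Gamma_i)\Big).
\end{equation}
In particular, every spanning field belongs to $T^1$, whatever its zeros are. By
Lemma 1 it need not belong to $T^2$.

\sect{3}{The Classes $T^k$ for Holomorphic Forms.}

\begin{thm}
Every holomorphic form $\omega$ in a component $\CC$ has $k(\omega)=\kappa(\CC)$.
\end{thm}

Proof. The case $g=1$ is clear, so let $g\ge2$. Replacing $dy$ by $dy+t\,dx$ does not
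change the vertical foliation or the component. For all but countably many $t$ it
leaves no horizontal saddle connections. By (Z2), every $\omega\in\CC$ therefore has a
rose of type $\CC$. By Lemma 3, $k$ is constant on $\CC$, and by Lemma 2 it is at least
$\kappa(\CC)$.

For the upper bounds we may thus assume that $\omega$ has no vertical saddle
connections. Then all its separatrices are dense. Lemma 1 settles the hyperelliptic
components. If there is a TCB and all orders are even, then (\ref{parity}) gives
$\varphi\equiv g$. Two statements remain.

{\bf If there is a TCB, then $m_1\le g-1$.} Cut $V$ along it. We get a sphere with $g$
holes, each with one emitting and one absorbing side. The periods of $dx$ around the
holes vanish, so $dx=dH$ there. The $m_1+1$ outgoing separatrices of the first zero end
at distinct points of absorbing sides, all on the same level of $H$. Since $H$ is
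strictly monotone on each side, $m_1+1\le g$.

{\bf If $\omega\in\HH(2g-2)$ is of class $T^{g-1}$, then it is odd.} Cut $V$ along a
$(g-1)$-system. We get a sphere $P$ with $g+1$ holes. Two of them, $a^+$ and $a^-$, are
copies of $a_g$. Each of the others has two cusps and zero period.

The separatrices of the zero $z$ divide its neighborhood into $4g-2$ sectors of angle
$\pi$, pointing alternately right and left. They divide $P$ into strips swept out by
vertical segments. Each end of a strip is a sector or a cusp. No strip has two cusps,
because $P$ is connected. Hence $2g-2$ sectors lead to cusps; call them dead. The other
$2g$ sectors are joined in pairs by $g$ strips. The cores of these strips are
transversal loops at $z$, and $P$ retracts by deformation onto their union. So each of
the $g+1$ regions into which the loops divide the sphere contains exactly one hole.

Each loop has a positive period. Therefore it separates $a^+$ from $a^-$ and is oriented
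like $a_g$. It follows that the loops are nested, and that their initial ends are
consecutive around $z$, as are their terminal ends. The two extreme regions contain no
dead sectors, and each region between two consecutive loops contains two. Since the
sectors alternate, an odd number of them lies between two consecutive initial ends. The
same holds for terminal ends. So there is exactly one dead sector in each such place.

Thus one separatrix joins $z$ to $a^+$, one joins it to $a^-$, and they enclose the
angle $(2g-1)\pi$ on each side. Follow these two separatrices, going around $z$, and
close the path by a transversal arc near $a_g$. We get a simple curve $b_g$ which
completes the system to a canonical basis. Near $z$ its tangent turns through
$\pm(2g-2)\pi$, so $\ind b_g=\pm(g-1)$. By (\ref{parity}),
$\varphi\equiv(g-1)+g\equiv1$. \eop

\sect{4}{Full Nets. Arbitrary Hamiltonian Systems.}

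Suppose that $v$ is Hamiltonian or has finitely many zeros. Let $U$ be a component of
$v$. A face of order $-1$ is parallel to a simple closed transversal. If it bounds a
disc outside the net, this disc contains a zero; for Hamiltonian $v$ there is no such
disc, by the Stokes formula. At most $2g$ faces of a net fail to bound discs outside it.
So the number of faces of order $-1$ is bounded. By (\ref{euler}), so is the number of
faces of positive order.

{\bf Definitions}. A net in $U$ is {\bf full} if the triple
$$(\text{genus},\ \text{number of faces of order }-1,\
\text{number of faces of positive order})$$
is lexicographically maximal among the nets in $U$. A {\bf chord} of a net is an arc of a
trajectory which meets the net exactly in its two ends.

\begin{lem}
Let $\Gamma$ be a full net.

(a) Every net containing $\Gamma$ is full. It is obtained from $\Gamma$ by splitting off
faces of order $0$ one at a time.

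(b) The ends of a chord lie on adjacent sides of one face. The ends of two chords never
alternate along a face.

(c) A trajectory which leaves a face of order $m\ge0$, in either time direction, meets no
closed transversal disjoint from $\Gamma$ before it returns to $\Gamma$.
\end{lem}

Proof. (a) A larger strongly connected graph is obtained by successively adding directed
paths which meet the previous graph only in their ends. A path joining different faces
would raise the genus. So the path divides a face of order $m$ into two faces, with
$m'+m''=m$ by (\ref{euler}). If neither $m'$ nor $m''$ is zero, we gain a face of order
$-1$, or else we gain a face of positive order and lose none of order $-1$. Both are
impossible.

(b) A chord can be tilted slightly into a transversal arc and added to $\Gamma$. A chord
joining different faces would raise the genus, and so would two chords with alternating
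ends. A chord goes from an emitting side to an absorbing side, so it divides the cusps of
its face into two groups of odd sizes $c',c''$. The two new faces have $c'+1$ and $c''+1$
cusps. By (a), one of $c',c''$ equals $1$.

(c) Suppose that it meets such a transversal $\gamma$. Putting $\gamma$ in general
position and passing to a directed cycle in it, we may assume that $\gamma$ is simple. Join
$\Gamma$ and $\gamma$ by two transversal arcs, one in each direction, running close to the
trajectory up to its first point on $\gamma$. The new net has the same genus and keeps all
the old faces of order $-1$. The far side of $\gamma$ is one more such face, a
contradiction. \eop

Consider a face of order $m\ge1$ of a full net, and suppose that the ends of chords are
dense in its sides. Near each cusp there are short chords cutting off that cusp. By (b),
each side $s$ has a unique interior {\bf dividing point} $x_s$: the chords before $x_s$ lead
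to one adjacent side, and the chords after it lead to the other. If $s,s'$ meet at a cusp
$c$, the chords give a monotone bijection between dense subsets of $[c,x_s]$ and
$[c,x_{s'}]$.

\begin{lem}
Let $v$ be Hamiltonian and let $\Gamma\subset U$ be a full net. The boundary of a band
neighborhood $N$ of $\Gamma$ can be glued up to give a closed translation surface
$X(\Gamma)$ of the same genus, with $dx=\xi$ on the interior of $N$. Its zeros correspond to
the faces of positive order and have the same orders. The component $\CC(U)$ containing
$X(\Gamma)$ depends only on $U$, and $U$ contains a rose of type $\CC(U)$.
\end{lem}

Proof. We measure lengths on $\Gamma$ by $\xi$. By the Poincar\'e recurrence theorem, almost
every point of every side is an end of a chord. By Lemma 5(b), there are then no faces of
order $-1$. The correspondence given by the chords is monotone and preserves length. So for
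a face of positive order it extends to isometries $[c,x_s]\to[c,x_{s'}]$. For a face of
order $0$ it extends to an isometry between the two sides, and we take any corresponding
pair of interior points as dividing points.

Take $N$ with generic weights and with the horizontal coordinate given by $dx=\xi$. Glue its
sides by these isometries. A face of order $m$ becomes a star with $2m+2$ horizontal arms. The
cone angle is $(2m+2)\pi$ at the center of the star and $2\pi$ at the cusps. This defines
$X(\Gamma)$. Its vertical flow has the same first return map to $\Gamma$ as $v$, almost
everywhere.

Mark the centers of all the stars. A horizontal saddle connection would cross $N$ from cusp to
cusp. As in Lemma 4, it would be zero in $H_1(N,\partial N)=H_1(X(\Gamma),\text{centers})$. This
is impossible, since the integral of $dx$ along it is not zero. So (Z2) applies. Take $I$ so
short that it meets the stars only in its initial point. A horizontal leaf which enters an arm
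reaches the center without meeting $I$ on the way. Hence the open rectangles miss the stars,
and they give a rose inside $N$. Its type is the component of $X(\Gamma)$.

Now let $\Gamma\subset\Gamma'$, with any generic weights on both. The surface $X(\Gamma')$
contains $\Gamma$. By Lemma 5(a), the complementary regions of $\Gamma$ in it are discs with at
most one zero each. The same is true in $X(\Gamma)$. The lengths on $\Gamma$ and the first
return maps to $\Gamma$ agree in the two surfaces, and they determine the vertical foliation in
each disc. So there is an orientation preserving homeomorphism $X(\Gamma)\to X(\Gamma')$ which
preserves $dx$.

We can make it piecewise affine, by making $\Gamma$ polygonal and cutting the discs into
trapezoids with vertical bases. On a common triangulation, interpolate the $y$-coordinates of the
edges linearly. The area of each triangle varies linearly and stays positive. This is a path in
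the stratum from $X(\Gamma)$ to $X(\Gamma')$.

Finally, given two full nets in $U$, choose a third one in general position to both. It lies in a
common net with each of them. So all three give the same component. \eop

\begin{thm}
Let $v$ be any Hamiltonian field. If $v$ is spanning, then
$$k(v)=\sum_U\kappa(\CC(U)),$$
where $U$ runs over the components of $v$. The field has a TCB if and only if it is spanning and
$\kappa(\CC(U))$ equals the genus of $\CC(U)$ for every $U$.
\end{thm}

Proof. The genus $h_U$ of $\CC(U)$ is the largest genus of a net in $U$, and $h_U\ge1$. So there
are at most $g$ components, and for a spanning field $\sum h_U=g$. Apply Lemmas 2 and 3 to the
roses of Lemma 6. By (\ref{sum}), $k(v)\ge\sum\kappa(\CC(U))$.

Conversely, take a $k$-system. Each of its curves lies in one component, and $b_j$ lies in the same
component as $a_j$. Suppose that $U$ contains $g_U$ of the $a$-curves and $k_U$ of the $b$-curves.
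By Lemma 5(a), they lie in a full net $\Gamma_U$, so they are transversals on $X(\Gamma_U)$. By
(\ref{sum}), these $a$-curves are independent in the homology of $X(\Gamma_U)$. They are disjoint,
so $g_U\le h_U$. Both sets of numbers have sum $g$, hence $g_U=h_U$. Thus $X(\Gamma_U)$ has a
$k_U$-system, and $k_U\le\kappa(\CC(U))$ by Theorem 1.

The last assertion follows, because a field with a TCB is spanning. \eop

\sect{5}{Vector Fields with Nondegenerate Zeros.}

\begin{thm}
Let $v$ be a $C^1$ vector field with nondegenerate zeros. The following conditions are equivalent:

(i) $v$ is spanning;

(ii) every blocked periodic orbit and every simple cycle in a cluster separates $V$.

\noindent They imply $k(v)\ge g-d(v)$. In particular, if every cluster has at most two saddles,
they are equivalent to the existence of a TCB.

For all $g>d\ge0$ there is a spanning Hamiltonian field with nondegenerate zeros, $d(v)=d$ and
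$k(v)=g-d$.
\end{thm}

The proof consists of the next four lemmas.

\begin{lem}
If a half-trajectory is not periodic and does not converge to a saddle, then it meets closed
transversals contained in any given neighborhood of its closure.
\end{lem}

Proof. If its limit set contains a regular point, it crosses a short transversal arc there in two
different points, and this gives a closed transversal. Otherwise it converges to a zero with
positive determinant. If this zero is hyperbolic, take a small transversal ellipse around it. If the
eigenvalues are imaginary, the trajectory spirals and crosses a short radial segment twice. \eop

\begin{lem}
If $v$ is spanning, then $k(v)\ge g-d(v)$.
\end{lem}

Proof. Choose full nets $\Gamma_i$ of total genus $g$ in distinct components $U_i$. By Lemma 5(a) we
may assume that $\Gamma_i$ meets every separatrix contained in $U_i$. By (\ref{bound}) it is enough
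to prove that $\sum D(\Gamma_i)\le d(v)$.

Consider a face of order $m\ge1$ of $\Gamma=\Gamma_i$. A trajectory which leaves it and never returns
to $\Gamma$ cannot accumulate on $\Gamma$, since $\Gamma$ is a union of closed transversals. By
Lemmas 7 and 5(c), it converges to a saddle. So all but finitely many points of each side are ends of
chords, and the dividing points are defined. Chords persist under small shifts, so $x_s$ is not the
end of a chord. Therefore a separatrix joins $x_s$ to a saddle $p_s$ without meeting $\Gamma$ again.

{\bf The saddles $p_s$ of one face belong to one cluster.} Let $s$ be an emitting side and $s'$ an
adjacent side. Consider the chords from $s$ to $s'$ whose initial points tend to $x_s$. Their
terminal points tend to $x_{s'}$. They pass near $p_s$ and then follow an outgoing separatrix $\sigma$
of this saddle.

Suppose that $\sigma$ misses $\Gamma$. If it met a closed transversal disjoint from $\Gamma$, so would
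the nearby chords, contrary to Lemma 5(c). By Lemma 7, $\sigma$ is a saddle connection. It lies in the
closure of $U_i$, but not in $U_i$, by the choice of $\Gamma$. Since the components are open, $\sigma$
is blocked. The chords then follow the next separatrix, and we repeat the argument.

A separatrix, together with the side on which the chords follow it, determines its predecessor in this
chain. The first separatrix comes from $\Gamma$, so no connection is repeated. Hence the chain reaches
$\Gamma$ after finitely many steps. It does so at the limit $x_{s'}$ of the terminal points. Thus $p_s$
and $p_{s'}$ coincide or are joined by blocked connections, and the claim follows.

So each face of order $m\ge1$ uses $2m+2$ unblocked separatrices of one cluster. We count separatrices
as germs at the saddles. Different faces use different separatrices, because a separatrix lies in at
most one component and has only one first point on its net.

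If three separatrices of a saddle are unblocked, so is the fourth. Indeed, the trajectories in a sector
pass close to both separatrices which bound it. So the trajectories in all four sectors near the saddle
lie in one component, and a short transversal across the fourth separatrix can be closed up in that
component.

Therefore a cluster with $n\ge2$ saddles has at most $2n$ unblocked separatrices. The faces attached to
it satisfy $\sum(m+1)\le n$, so they contribute at most $\lfloor(n-1)/2\rfloor$ to $\sum D(\Gamma_i)$. A
face attached to a cluster with one saddle has $m=1$ and contributes nothing. \eop

\begin{lem}
Conditions (i) and (ii) are equivalent.
\end{lem}

Proof. The curves in (ii) miss all closed transversals. If (i) holds, they are homologous to zero, so
they separate $V$.

Assume (ii). By Lemma 7, the compact set $B$ is a disjoint union of clusters, periodic orbits and zeros
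of index one. Each of these has arbitrarily small regular neighborhoods in which every boundary curve
either misses $B$ or is a blocked periodic orbit. To see this, consider one boundary curve at a time.
Near a hyperbolic sink or source all trajectories are unblocked. The same holds along a boundary circuit
of a cluster from which an unblocked separatrix issues, because the nearby trajectories come close to
this separatrix. In all other cases the nearby trajectories make a full turn. A blocked one then closes
up after one turn, as it cannot meet a short transversal twice. So either there are no blocked
trajectories nearby, or there are parallel blocked periodic orbits arbitrarily close.

Let $\alpha$ be a closed 1-form on $V$. By (ii), it is exact on each of these neighborhoods. Choose
finitely many of them whose interiors cover $B$, and cut $V$ along those of their boundary curves which
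are periodic orbits. In the cut surface, each chosen neighborhood meets $B$ in a relatively open and
closed subset. Hence $\alpha$ has a primitive near $B$ in the cut surface. All the cutting curves separate
$V$, so the pieces are arranged in a tree. Adding a constant on each piece, we can match the primitives
along the cuts. Thus $\alpha$ is exact near $B$ in $V$.

It follows that every class in $H^1(V,\R)$ has a representative with compact support in $V\setminus B$. By
Poincar\'e duality, $H_1(V,\R)$ is spanned by loops lying in the components of $v$. Such a loop is
homotopic to a chain of transversal arcs, some of them run backwards. Each of these arcs extends to a closed
transversal. So, modulo closed transversals, a backward arc can be replaced by a forward one. After these
replacements the loop itself is a closed transversal. \eop

\begin{lem}
The bound $g-d$ is attained for all $g>d\ge0$.
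\end{lem}

Proof. For $d=0$ take a generic holomorphic form. Let $d\ge1$, $h=d+1$ and $n=2d+1$. Take a form
$\omega\in\HH^{hyp}(2h-2)$ without vertical saddle connections. Near its zero, $\omega=d(z^n)$. Replace the
Hamiltonian $\re z^n$ there by
$$H=\re z^n+\chi(|z|)\,(\varepsilon|z|^2-c).$$
Here $\chi$ is a cutoff function equal to $1$ near $0$, the number $\varepsilon>0$ is small, and
$$c=\varepsilon r^2(1-2/n),\qquad r^{n-2}=2\varepsilon/n .$$
The critical points of $H$ are a center at $0$ and $n$ nondegenerate saddles at the points $z^n=-r^n$. All the
saddles lie on the level $H=0$. This level consists of an $n$-gon of saddle connections around the center, and
of $2n$ separatrices which continue those of $\omega$.

A transversal can cross the $n$-gon only outwards, so its sides are blocked. They form a cluster with $n$
saddles, and $d(v)=d$. Outside the $n$-gon the foliation is homeomorphic to that of $\omega$ outside its zero.
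By Theorem 1, $k(v)=1=h-d$. The field is spanning by Lemma 9.

If $g>h$, take a generic holomorphic form of genus $g-h$, and modify its Hamiltonian in a small disc to create
a local maximum and a saddle. Form the connected sum with the previous example along closed trajectories
around the two centers. The new field is Hamiltonian, satisfies (ii), and has the same $d(v)$. Its two
components contribute $1$ and at most $g-h$ to the sum in Theorem 2. So $k(v)\le g-d$, and equality holds by
Lemma 8. \eop

This completes the proof of Theorem 3. For $g=2$, $d=1$ we get a spanning field with three saddles and one
center which has no TCB.

A cluster with $n\ge2$ saddles contains at least $n$ connections, because each of its saddles has at least two
blocked separatrices. So we arrive at the following.

{\bf Conclusion.} Let $v$ have nondegenerate zeros. Suppose that no connection joins two different saddles, or
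that there are at most two saddle connections. Then $v$ has a TCB if and only if every nonseparating periodic
orbit and every nonseparating simple cycle of saddle connections meets a closed transversal. This applies to
all Morse--Smale fields and to the generic Hamiltonian systems with centers. The theorem of Novikov and Levitt
is the case of saddles only, with no periodic orbits and no connections.

\begin{thebibliography}{99}

\bibitem{N} S.~P.~Novikov. Topology of foliations given by the real part of holomorphic 1-forms.
arXiv:math/0501338. Revised version: Topology of the generic Hamiltonian foliations on the Riemann surfaces,
arXiv:math/0505342.

\bibitem{L} G.~Levitt. Pantalons et feuilletages des surfaces. Topology, v 21 (1982), pp 9--33.

\bibitem{N65} S.~P.~Novikov. Topology of foliations. Trudy Moskov. Mat. Obshch., v 14 (1965).

\bibitem{PH} R.~Penner, J.~Harer. Combinatorics of Train Tracks. Annals of Math. Studies, v 125 (1992).

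\bibitem{M} H.~Masur. Interval exchange transformations and measured foliations. Ann. of Math., v 115 (1982),
pp 169--200.

\bibitem{V} W.~A.~Veech. Gauss measures for transformations on the space of interval exchange maps. Ann. of
Math., v 115 (1982), pp 201--242.

\bibitem{KZ} M.~Kontsevich, A.~Zorich. Connected components of the moduli spaces of Abelian differentials with
prescribed singularities. Invent. Math., v 153 (2003), pp 631--678.

\bibitem{C} E.~Calabi. An intrinsic characterization of harmonic one-forms. In: Global Analysis (Papers in Honor
of K.~Kodaira) (1969), pp 101--117.

\bibitem{Na} Y.~Naveh. Tight upper bounds on the number of invariant components on translation surfaces. Israel
J. Math., v 165 (2008), pp 211--231.

\bibitem{Li} K.~Lindsey. Counting invariant components of hyperelliptic translation surfaces. Israel J. Math.,
v 210 (2015); arXiv:1302.3282.

\bibitem{Lee} M.~Lee. Connected components of strata of residueless meromorphic differentials.
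arXiv:2310.07775.

\bibitem{EMM} A.~Eskin, M.~Mirzakhani, A.~Mohammadi. Isolation, equidistribution, and orbit closures for the
$SL(2,\R)$ action on moduli space. Ann. of Math., v 182 (2015), pp 673--721.

\bibitem{SSWY} J.~Smillie, P.~Smillie, B.~Weiss, F.~Ygouf. Horospherical dynamics in invariant subvarieties.
arXiv:2303.07188.

\bibitem{Y} J.-C.~Yoccoz. Interval exchange maps and translation surfaces. Clay Math. Proc., v 10 (2010),
pp 1--69.

\bibitem{Ke} M.~Keane. Interval exchange transformations. Math. Z., v 141 (1975), pp 25--31.

\bibitem{MT} H.~Masur, S.~Tabachnikov. Rational billiards and flat structures. In: Handbook of Dynamical Systems,
v 1A (2002), pp 1015--1089.

\end{thebibliography}
\end{document}
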